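\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

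\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{fact}[proposition]{Fact}
\newtheorem{problem}{Problem}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Poles and multiplicities of Knapp--Stein type operators]{Poles and multiplicities of Knapp--Stein type intertwining operators for symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"ollers, {\O}rsted and Oshima attached a meromorphic family $A(\alpha,\beta)$ of symmetry breaking operators to a symmetric pair $(G,H)$ and a compatible parabolic subgroup $P$. For all irreducible such triples in which $P$ has abelian nilradical, we give an explicit product of Gamma functions that clears the poles of this family. We also prove that the multiplicity equals the number of open orbits on the double flag variety for every $\beta$, provided $\alpha$ satisfies an explicit non-integrality condition. For $(\GL(4n,\RR),\GL(2n,\CC))$ the multiplicity is one outside a lattice. For a Heisenberg nilradical the count by open orbits can be wrong at every parameter.
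\end{abstract}

\maketitle

\section*{Introduction}

Let $H$ be a reductive subgroup of a real reductive group $G$. A \emph{symmetry breaking operator} is a continuous $H$-map from a smooth representation of $G$ to one of $H$. Kobayashi~\cite{Kob15} proposed to construct and classify these operators. For symmetric pairs, M\"ollers, {\O}rsted and Oshima~\cite{MOO16} constructed a meromorphic family of them between spherical principal series, induced from parabolic subgroups that need not be minimal. Their continuation rests on resolution of singularities and does not locate the poles. They proved generic uniqueness for rank one groups and for one family of higher rank, and suggested that open orbits on the double flag variety govern the multiplicity in further cases.

\begin{problem}\label{prb}
Locate the poles of this family, and decide when the multiplicity equals the number of open orbits.
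\end{problem}

For minimal parabolic subgroups of strongly spherical pairs, Frahm~\cite{Fra23} proved that the two numbers agree generically. Complete classifications in rank one are due to Kobayashi--Speh~\cite{KS15}, Frahm--Weiske~\cite{FW20} and, for trilinear forms, Clerc~\cite{Cle16}. Kobayashi--Leontiev~\cite{KL17} treated a maximal parabolic subgroup for $(\mathrm{O}(p+1,q+1),\mathrm{O}(p,q+1))$, and Ditlevsen--Frahm~\cite{DF24} normalized the operators for $(\GL(n+1,\RR),\GL(n,\RR))$. General existence theorems, without upper bounds, are in \cite{GSS19}. We know of no general result on Problem~\ref{prb} for degenerate principal series attached to Jordan algebras of higher rank. This paper treats that class uniformly, and shows that the answer changes outside it.

\subsection{The operators $A(\alpha,\beta)$}

Let $G$ be in the Harish-Chandra class, $\sigma$ an involution commuting with a Cartan involution, $H$ an open subgroup of $G^\sigma$, and $P=MAN$ a parabolic subgroup. Put $P_H=P\cap H$. Write $a(g)\in A$ for the $A$-component of $g\in\overline NMAN$, and $\tilde w_0$ for a representative of the longest Weyl group element. The standing hypotheses of \cite{MOO16} are:
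\begin{enumerate}
\item[(G)] $P$ is conjugate to its opposite;
\item[(H)] $\sigma(P)=P$;
\item[(D)] some conjugate $P'$ of $P$ is opposite to $\sigma(P')$.
\end{enumerate}
Let $I^G(\nu)=\Ind_P^G(e^\nu)$ and $I^H(\nu')=\Ind_{P_H}^H(e^{\nu'})$, with smooth normalized induction. By \cite[Theorem~A]{MOO16}, integration over $G/P$ against
\[ K_{\alpha,\beta}(g,h)=a(\tilde w_0^{-1}g^{-1}h)^\alpha\,a(\tilde w_0^{-1}g^{-1}\sigma(g))^\beta \]
defines a meromorphic family of $H$-maps $A(\alpha,\beta):I^G(\nu)\to I^H(\nu')$, where $(\nu,\nu')$ depends affinely on $(\alpha,\beta)$. We put
\[ \calS(\alpha,\beta)=\Hom_H(I^G(\nu),I^H(\nu')) \]
and denote by $o$ the number of open $H$-orbits in $G/P\times H/P_H$. Restricting the kernel to an open orbit $\Omega$ gives an operator $A_\Omega(\alpha,\beta)$.

\subsection{Abelian nilradicals}\label{sec:setting}

In Theorems~\ref{thm:A} and~\ref{thm:B} we assume that $N$ is abelian and non-trivial, and that $[\fg,\fg]$ has no non-trivial $\sigma$-stable ideal. This covers every algebra in \cite[Table~1]{MOO16} with every involution satisfying (H) and (D). It also covers trilinear forms for each of these algebras.

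Let $\fg_j$, $j\in\calJ$, be the simple ideals of $[\fg,\fg]_\CC$. The involution $\sigma$ and complex conjugation $j\mapsto\bar j$ together permute them transitively. Put $m=1$ if $\sigma$ fixes every $j$, and $m=2$ otherwise. Each $V_j=\fn_\CC\cap\fg_j$ is a simple complex Jordan algebra. Let $\Delta_j$ be its determinant, $r_0$ its rank, $d$ its Peirce constant, and $\varpi_j$ the corresponding fundamental weight. Put
\[ \Delta=\prod_j\Delta_j,\qquad r=r_0|\calJ|,\qquad \varpi=\sum_j\varpi_j,\qquad \kappa=1+\tfrac12(r_0-1)d. \]
Then $\rho=\kappa\varpi$.

We take the parameters to be trivial on the center of $\fg$, so $\alpha=\sum\alpha_j\varpi_j$ with $\alpha_{\bar j}=\alpha_j$. The mean $\alpha_0=\frac12(\alpha_j+\alpha_{\sigma j})$ does not depend on $j$. Only the $\sigma$-invariant part of the second parameter enters the kernel, and we write it as $\beta\varpi$ with $\beta\in\CC$. Then
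\[ \nu=\alpha+2\beta\varpi+\rho,\qquad \nu'=-\alpha|_{\fa^\sigma}-\rho_H. \]

The space $U=\fn^{-\sigma}$ is a semisimple Jordan subalgebra of $\fn$ (Lemma~\ref{lem:cell}). Let $U_i$ be the simple ideals of $U_\CC$, of rank $r_i$ and Peirce constant $d_i$, and write $\Delta|_{U_\CC}=\prod_i\Delta_{U_i}^{n_i}$. Let $c_1,\dots,c_r$ be the list of the numbers
\[ \frac{k+ld_i/2}{n_i},\qquad 1\le k\le n_i,\quad 0\le l<r_i, \]
for all $i$. Finally put $\Gamma_0(t)=\prod_{l=0}^{r_0-1}\Gamma(t+1+ld/2)$.

\subsection{Poles}

\begin{thmalph}\label{thm:A}
Under the assumptions of Section~\ref{sec:setting}, put
\[ \gamma(\alpha,\beta)=\prod_{j\in\calJ}\Gamma_0(\alpha_j)\,\prod_{q=1}^r\Gamma(\beta+c_q)\,\Gamma(\alpha_0+\beta+\kappa+1-c_q). \]
Then $A(\alpha,\beta)=\sum_\Omega A_\Omega(\alpha,\beta)$, and each $\gamma(\alpha,\beta)^{-1}A_\Omega(\alpha,\beta)$ extends to an entire function of $(\alpha,\beta)$.
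\end{thmalph}

For example, for trilinear forms of an absolutely simple group, the duplication formula turns $\gamma$ into
\[ \Gamma_0(\alpha_1)\,\Gamma_0(\alpha_2)\,\Gamma_0(2\beta)\,\Gamma_0(\alpha_1+\alpha_2+2\beta+\kappa), \]
up to an exponential factor.

Theorem~\ref{thm:A} follows from an explicit Bernstein--Sato identity, whose existence was anticipated in \cite[Section~3.5]{MOO16}. The idea of conjugating a multiplication operator by intertwining operators is due to Beckmann--Clerc~\cite{BC12}. Ben Sa\"id--Clerc--Koufany~\cite{BCK20} constructed the resulting differential operator for tensor products by Fourier analysis; see also \cite{FOS19} for conformal groups. We construct it algebraically, for arbitrary $\sigma$, and no uniqueness theorem is needed.

\subsection{The space $\Hom_H(I^G(\nu),I^H(\nu'))$}

\begin{thmalph}\label{thm:B}
Under the assumptions of Section~\ref{sec:setting}:
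\begin{enumerate}[(1)]
\item $\dim\calS(\alpha,\beta)\ge o\ge1$ for all $(\alpha,\beta)$.
\item Suppose that
\begin{equation}\label{eq:R}\tag{R}
 2\alpha_j\notin\ZZ\ \text{ for all }j\in\calJ,\qquad 2m\alpha_0\notin\ZZ.
\end{equation}
Then $\dim\calS(\alpha,\beta)=o$ for every $\beta\in\CC$. If moreover $\gamma(\alpha,\beta)$ is finite, the operators $A_\Omega(\alpha,\beta)$ form a basis.
\item Let $(G,H)=(\GL(4n,\RR),\GL(2n,\CC))$, with $P$ of block type $(2n,2n)$ and $P_H$ of block type $(n,n)$. Then $\dim\calS(\alpha,\beta)=1$ for all $(\alpha,\beta)\in\CC^2\setminus\ZZ^2$.
\end{enumerate}
\end{thmalph}

If $[\fg,\fg]$ is absolutely simple, \eqref{eq:R} just says $\alpha\notin\frac12\ZZ$. It is then a condition on the representation of $H$ alone, and $I^G(\nu)$ is arbitrary. In (3), the result of \cite[Theorem~5.1]{MOO16} requires that none of $\alpha$, $\beta$, $\alpha+\beta$ be an integer. Thus three infinite families of exceptional lines are reduced to a discrete set. Some exceptions do occur (Remark~\ref{rem:jump}).

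One would like the count by open orbits to hold generically for every triple satisfying (G), (H) and (D) that has an open orbit. This is false, even if the number of orbits is finite and $N$ is a Heisenberg group.

\begin{thmalph}\label{thm:C}
Let $G'=\Sp(l,\CC)$ with $l\ge2$, let $P'$ be the stabilizer of a line in $\CC^{2l}$, and let $(G,H,P)=(G'\times G',\operatorname{diag}G',P'\times P')$. Then $H$ has finitely many orbits on $G/P\times H/P_H$, and exactly one is open. However,
\[ \dim\Hom_H(I^G(\nu),I^H(\nu'))\ge2\qquad\text{for all }\nu,\nu', \]
with equality for generic $(\nu,\nu')$.
\end{thmalph}

Trilinear forms for symplectic groups with kernels of full support were studied in \cite{CKOP11,Cla15}. The second form in Theorem~\ref{thm:C} is supported on coplanar triples of lines.

\subsection{Outlook}

Three questions are not answered here.
\begin{itemize}
\item (Singular parameters) Apart from Theorem~\ref{thm:B}~(3), we only give the lower bound when \eqref{eq:R} fails.
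\item (Exact orders) The function $\gamma$ bounds the poles from above. For a given real form some of its factors may be superfluous.
\item (Other nilradicals) Theorem~\ref{thm:C} rules out the obvious formula for the generic multiplicity, and we do not have a replacement.
\end{itemize}

\section{Parabolic subgroups and the double flag variety}

Until the end of Section~\ref{sec:GL} we are in the setting of Section~\ref{sec:setting}. The center of $\fg$ plays no role, so $\fg_\CC$ will denote $[\fg,\fg]_\CC$ and $G_\CC$ the simply connected group. Put $L=MA$ and $L_H=L\cap H$. Let $P_{H,\CC}\subseteq G_\CC$ be the connected subgroup with Lie algebra $\fp_\CC^\sigma$. The $H$-orbits in $G/P\times H/P_H$ correspond to the $P_H$-orbits in $G/P$, and we do not distinguish between them.

Let $\lambda\in\fa$ act on $\fn$ by $1$. Its conjugates under $G_\CC$ are called \emph{grading elements}. They have eigenvalues $0,\pm1$ on $\fg_\CC$. Normalize the invariant form on each $\fg_j$ so that the coroots $\mu^\vee$ of long roots $\mu$ have square length $2$. Then $\varpi_j(Z)=\langle\lambda,Z_j\rangle$ for $Z\in\fp_\CC$, where $Z_j$ is the component of $Z$ in $\fg_j$.

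\subsection{The open cell}

We identify $\fn$ with the open Bruhat cell by $v\mapsto e^v\tilde w_0P$. The involution $\sigma$ is linear in these coordinates. We use the standard description of (G) by Jordan algebras, see e.g.\ \cite{BCK20}. The points $v,v'$ are opposite if and only if $\Delta(v-v')\ne0$, and the Knapp--Stein kernel with exponent $\sum t_j\varpi_j$ is proportional to $\prod_j|\Delta_j(v-v')|^{t_j}$. Put
\[ f(v)=\Delta\bigl(\tfrac12(v-\sigma v)\bigr). \]
Up to a non-zero constant we then have
\begin{equation}\label{eq:Kcell}
 K_{\alpha,\beta}(e^v\tilde w_0,\1)=|f(v)|^\beta.
\end{equation}
We write $\Str(U)$ for the structure group of a Jordan algebra $U$, and $U^\times$ for its set of invertible elements.

\begin{lemma}\label{lem:cell}
For a suitable unit element, $U=\fn^{-\sigma}$ is a semisimple Jordan subalgebra of $\fn$, and $U^\times=\{v\in U:f(v)\ne0\}$. The image $S$ of $L_H$ in $\GL(U)$ satisfies $\Str(U)^0\subseteq S\subseteq\Str(U)$. The open $P_H$-orbits in $G/P$ are the sets $\fn^\sigma+O$, where $O$ is an $S$-orbit in $U^\times$.
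\end{lemma}

\begin{proof}
By (D) there is $e\in U$ with $\Delta(e)\ne0$. Let $\bar e\in\overline\fn$ be the unique element with $[e,\bar e]=2\lambda$. Uniqueness gives $\sigma\bar e=-\bar e$. The Jordan product $x\circ y=\frac12[[x,\bar e],y]$ has unit $e$, and $-\sigma$ is an automorphism of it. Its fixed algebra $U$ is therefore semisimple.

The group $L_H$ preserves the triple product of $(\fn^{-\sigma},\overline\fn^{-\sigma})$, so $S\subseteq\Str(U)$. The elements $[x,\bar e]\in\fl^\sigma$, $x\in U$, act on $U$ by multiplication operators, and these generate the Lie algebra of $\Str(U)$. The orbits of $\Str(U)^0$ in $U^\times$ are the connected components. Finally, $P_H=L_H\exp(\fn^\sigma)$ preserves the dense set $\{f\neq0\}$ in the open cell, and $\exp(\fn^\sigma)$ acts on it by translations.
\end{proof}

Thus the open orbits fill the domain on which $K_{\alpha,\beta}$ is defined, and each is a union of connected components of it.

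\subsection{A normal form for all orbits}

The next lemma is a form of the description of Bruhat cells by orthogonal roots in \cite{RRS92}.

\begin{lemma}\label{lem:sum}
Let $\xi,\eta$ be grading elements in a Cartan subalgebra $\ft$. Then $\xi+\eta$ is a sum of coroots of long roots $\mu$ with $\mu(\xi)=\mu(\eta)=1$.
\end{lemma}

\begin{proof}
If no root takes the value $1$ on both $\xi$ and $\eta$, the two parabolic subalgebras span $\fg_\CC$. By (G) they are opposite, so $\xi+\eta=0$. Otherwise choose positive roots making $\xi+\eta$ dominant. The highest root $\mu_1$ of a suitable simple ideal is long and has $\mu_1(\xi)=\mu_1(\eta)=1$. Replace $\eta$ by its reflection $\eta-\mu_1^\vee$. This decreases $|\xi+\eta|^2$ by $2$.

Repeating the step gives $\xi+\eta=\sum\mu_i^\vee$ with $\mu_i(\xi)=1$ and $\mu_i(\eta-\sum_{k<i}\mu_k^\vee)=1$. Since $\mu_i+\mu_k$ is neither a root nor zero, $\mu_i(\mu_k^\vee)\ge0$. As $\mu_i(\eta)\le1$, we get $\mu_i(\eta)=1$.
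\end{proof}

Put $\lambda_0=\lambda$. Given a grading element $\lambda_1$ such that $\lambda_0$, $\lambda_1$ and $\lambda_2=\sigma\lambda_1$ commute, let $\fg_{(\varepsilon_0,\varepsilon_1,\varepsilon_2)}$ denote their joint eigenspaces in $\fg_\CC$. We call $(\varepsilon_0,\varepsilon_1,\varepsilon_2)$ the \emph{type}. The involution $\sigma$ exchanges $\varepsilon_1$ and $\varepsilon_2$.

\begin{proposition}\label{prop:normal}
Every $P_{H,\CC}$-orbit in $G_\CC/P_\CC$ contains a point $e^Xx_0$, where $x_0$ is the parabolic subalgebra defined by such a $\lambda_1$ and
\[ X\in\fg_{(1,-1,-1)}^{-\sigma}. \]
There are $h\in\fg_{(0,0,0)}^\sigma$ and $Y\in\fg_{(-1,1,1)}^{-\sigma}$ such that $(X,h,Y)$ is an $\mathfrak{sl}_2$-triple or is zero. The number of orbits is finite, and so is the number of $P_H$-orbits in $G/P$.
\end{proposition}

\begin{proof}
By the Bruhat decomposition every point is $e^vx_0$ with $v\in\fn_\CC$, where the parabolic subalgebra $x_0$ contains a Cartan subalgebra of $\fl_\CC$. Then $x_0\cap\fl_\CC$ is parabolic in $\fl_\CC$. By \cite{Mat79} it contains a $\sigma$-stable Cartan subalgebra, and there are only finitely many such $x_0$ modulo $(L_\CC^\sigma)^0$. This Cartan subalgebra contains $\lambda_0$ and a grading element $\lambda_1$ defining $x_0$.

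The space $\fn_\CC^\sigma+(\fn_\CC\cap x_0)$ is $\sigma$-stable, so it contains all $\fg_{(1,\varepsilon_1,\varepsilon_2)}$ with $\varepsilon_1\ge0$ or $\varepsilon_2\ge0$. Hence
\[ \fn_\CC=\fn_\CC^\sigma+(\fn_\CC\cap x_0)+\fg_{(1,-1,-1)}^{-\sigma}. \]
Since $N$ is abelian, the first claim follows.

The sum $\fg_{(-1,1,1)}^{-\sigma}\oplus\fg_{(0,0,0)}^\sigma\oplus\fg_{(1,-1,-1)}^{-\sigma}$ is the fixed algebra of $\sigma\circ e^{\pi i\ad\lambda_0}$ in the centralizer of $\lambda_0+\lambda_1$ and $\lambda_0+\lambda_2$. It is thus a $\ZZ$-graded reductive Lie algebra. In such an algebra, non-zero elements of degree one lie in graded $\mathfrak{sl}_2$-triples, and they form finitely many orbits under the group of degree zero \cite{Vin76}. That group lies in $P_{H,\CC}$ and fixes $x_0$. Finally, the real points of a complex orbit form finitely many real orbits.
\end{proof}

\section{The invariant kernel}

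\subsection{A Bernstein--Sato identity}

Put $V=\fn_\CC$. For $s\in\CC^\calJ$ consider functions on $G_\CC$, defined locally, which transform on the right under $P_\CC$ by $\sum s_j\varpi_j$. Restricting them to the open cell gives an action $\pi_s$ of $\fg_\CC$ on functions on $V$. It is given by differential operators with polynomial coefficients that depend affinely on $s$. A scalar added to an element of $\CC^\calJ$ is added to every coordinate.

For $s\in\NN_0^\calJ$ the global sections form an irreducible finite-dimensional module $F_s$ of polynomials containing the constant $1$. Write $\delta_j$ for this constant when $s$ is the $j$th unit vector, and put $\delta^\alpha=\prod\delta_j^{\alpha_j}$. The polynomial $f$ belongs to $F_2$: it is the pull-back of $\Delta(v-v')\in F_1\otimes F_1$ under $x\mapsto(x,\sigma x)$, up to a constant.

Put $D^k=\prod_j\Delta_j(\partial)^{k_j}$. We use two classical identities. The first is \cite[Proposition~VII.1.4]{FK94}, and the second is the generalized Bol lemma, see \cite{Ara95}:
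\begin{gather}
 \Delta_j(\partial)\Delta_j^{t+1}=\frac{\Gamma_0(t+1)}{\Gamma_0(t)}\,\Delta_j^t,\label{eq:Cayley}\\
 D^k\,\pi_{k-\kappa}(Z)=\pi_{-k-\kappa}(Z)\,D^k\qquad(k\in\NN_0^\calJ,\ Z\in\fg_\CC).\label{eq:Bol}
\end{gather}

\begin{proposition}\label{prop:BS}
There are differential operators $N_s^\psi$ on $V$ with polynomial coefficients, linear in $\psi\in F_2$ and polynomial in $s\in\CC^\calJ$, such that for all $g\in G_\CC$ and all local branches
\begin{equation}\label{eq:BS}
 N^{gf}_{\alpha+2\beta}\bigl((g\delta)^\alpha(gf)^{\beta+1}\bigr)=b(\alpha,\beta)\,(g\delta)^\alpha(gf)^\beta.
\end{equation}
Here, with a constant $C\ne0$,
\[ b(\alpha,\beta)=C\prod_{q=1}^r(\beta+c_q)(\alpha_0+\beta+\kappa+1-c_q). \]
\end{proposition}

\begin{proof}
For $k\in\NN_0^\calJ$ and $s=-k-2-\kappa$ define
\[ N_s^\psi=D^{k+2}\circ\psi\circ D^{-k} \]
in the skew field of fractions of the Weyl algebra of $V$. The Leibniz rule and \eqref{eq:Bol} give
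\begin{equation}\label{eq:cov}
 \pi_s(Z)N_s^\psi-N_s^\psi\pi_{s+2}(Z)=N_s^{\pi_2(Z)\psi}.
\end{equation}
Now $N_s^1=D^2$, and $1$ generates $F_2$. So \eqref{eq:cov} shows that every $N_s^\psi$ lies in the Weyl algebra and is polynomial in $s$. This defines $N_s^\psi$ for all $s$, and \eqref{eq:cov} remains valid.

Consider functions of $v-\sigma v$ only. On them $\Delta_j(\partial)$ acts through the restriction of its symbol to $U_\CC$, and this restriction is the same for $j$ and $\sigma j$. Applying \eqref{eq:Cayley} to the ideals $U_i$ gives
\[ D^1f^{t+1}=B(t)f^t,\qquad B(t)=\mathrm{const}\cdot\prod_q(t+c_q). \]
Suppose that $k_j+k_{\sigma j}=2k_0$ for all $j$, with $k_0\in\NN_0$. Then $D^k$ acts on these functions as $(D^1)^{k_0}$. Apply $N_s^fD^k=D^{k+2}\circ f$ to $f^{t+k_0}$ and cancel $B(t)\cdots B(t+k_0-1)$. The result is
\[ N_s^ff^t=B(t-1)B(t+k_0)f^{t-1}. \]
This identity is polynomial in $k$, so it holds for all complex $k$ with $k_j+k_{\sigma j}$ independent of $j$. Take $s=\alpha+2\beta$ and $t=\beta+1$. Then $t+k_0=-\alpha_0-\beta-1-\kappa$, and we obtain \eqref{eq:BS} for $g=\1$.

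Integrating \eqref{eq:cov} gives \eqref{eq:BS} for $g$ near $\1$. After division by $(g\delta)^\alpha(gf)^\beta$ it is a rational identity in $(g,v)$, so it holds for all $g$.
\end{proof}

\subsection{Meromorphic continuation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The first claim follows from Lemma~\ref{lem:cell}. Let $K^\Omega$ be the product of $K_{\alpha,\beta}(\,\cdot\,,\1)$ with the characteristic function of $\Omega$. We have
\[ A_\Omega(\alpha,\beta)\varphi(h)=\langle K^\Omega,\varphi(h\,\cdot\,)\rangle. \]
So it suffices to continue $\gamma^{-1}K^\Omega$ as a distribution, and this is a local problem on $G/P$.

Any given point lies, together with the base point $\1P$, in a translate of the open cell. In this chart, up to a nowhere vanishing entire factor,
\[ K^\Omega=1_\Omega\prod_j|\Delta_j(v-v_0)|^{\alpha_j}\,|\phi(v)|^\beta, \]
where $v_0$ is the base point and $\phi=gf$ for some $g$. Here $\Delta_j(v-v_0)$ is proportional to $g\delta_j$. The set $\Omega$ is a union of components of $\{\Delta(v-v_0)\phi(v)\ne0\}$. Since $\alpha_{\bar j}=\alpha_j$, the function $K^\Omega$ is locally on $\Omega$ a multiple of a branch of $(g\delta)^\alpha\phi^\beta$.

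For $l,M\in\NN$, Proposition~\ref{prop:BS} and \eqref{eq:Cayley} therefore give
\begin{align*}
 \prod_{i=0}^{M-1}b(\alpha,\beta+i)\cdot K^\Omega&=N^\phi_{\alpha+2\beta}\cdots N^\phi_{\alpha+2\beta+2M-2}\bigl(\phi^MK^\Omega\bigr),\\
 \prod_j\frac{\Gamma_0(\alpha_j+l)}{\Gamma_0(\alpha_j)}\cdot\phi^MK^\Omega&=Q\bigl(\Delta(v-v_0)^l\phi^{M-lr}K^\Omega\bigr).
\end{align*}
The operator $Q=\phi^{\beta+M}\circ D^l\circ\phi^{lr-\beta-M}$ has coefficients polynomial in $v$ and $\beta$, because $D^l$ has order $lr$. For large $\Re\alpha_j$ and $\Re\beta$, all these functions vanish to high order on the boundary of $\Omega$. The identities then hold for distributions.

The argument of $Q$ is a continuous function, holomorphic in the parameters, for $\Re\alpha_j>-l$ and $\Re\beta>lr-M$. Moreover $\gamma(\alpha,\beta+1)=C^{-1}b(\alpha,\beta)\gamma(\alpha,\beta)$. Hence $\gamma^{-1}K^\Omega$ is holomorphic in this region. Let $l$ and $M-lr$ tend to infinity.
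\end{proof}

\section{Intertwining operators between principal series}

\subsection{Invariant distributions}

Evaluation at $\1\in H$ identifies $\calS(\alpha,\beta)$ with the space of generalized functions $u$ on $G$ such that
\begin{equation}\label{eq:kernel}
 u(p'gp)=a(p')^{-\alpha}a(p)^{\alpha+2\beta\varpi}u(g),\qquad p'\in P_H,\ p\in P.
\end{equation}
We call them \emph{kernels} and view them as invariant distribution sections of a $P_H$-equivariant line bundle over $G/P$. As in \cite{MOO16,Fra23}, upper bounds come from Bruhat's theory, which we use in the following form \cite{KV96}.

\begin{fact}\label{fact:Bruhat}
Let $u$ be an invariant distribution section of a line bundle $\mathcal L$ that is equivariant under a Lie group $Q$. Let $Q\cdot x$ be a locally closed orbit which is open in $\supp u$, and let $N_x$ be its normal space. If $k$ is the transversal order of $u$ along the orbit, then the transversal symbol of $u$ is a non-zero vector in
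\[ S^k(N_x)\otimes|\textstyle\bigwedge^{\mathrm{top}}N_x|\otimes\mathcal L_x \]
fixed by the stabilizer of $x$. It determines $u$ near the orbit, modulo distributions of lower transversal order.
\end{fact}

Lower bounds come from a standard specialization argument, cf.\ \cite{KS15,GSS19}.

\begin{lemma}\label{lem:spec}
Let $u_1(z),\dots,u_k(z)$ be meromorphic families of distributions near $z=0$, linearly independent over the meromorphic functions. Then there are $k$ meromorphic linear combinations of them that are holomorphic at $0$ and have linearly independent values there.
\end{lemma}

\begin{proof}
Clear the poles, and choose test functions $\varphi_1,\dots,\varphi_k$ with $\det\langle u_i(z),\varphi_l\rangle\not\equiv0$. If $\sum a_iu_i(0)=0$ and $a_1\ne0$, say, replace $u_1$ by $z^{-1}\sum a_iu_i$. This lowers the order of vanishing of the determinant, so the process stops.
\end{proof}

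\subsection{Distributions on the open cell}

For irreducible prehomogeneous spaces of commutative parabolic type, the next statement is a theorem of Muro~\cite{Mur90}, proved by microlocal analysis. We give a short direct proof, which includes the reducible and complex cases.

\begin{proposition}\label{prop:Muro}
Let $U$ be a semisimple real Jordan algebra and $\Str(U)^0\subseteq S\subseteq\Str(U)$. Let $f$ be a polynomial with $\{f\ne0\}=U^\times$ and $|f|\circ g=\chi(g)|f|$ for $g\in S$. Then for every $t\in\CC$, the space of distributions $u$ on $U$ with $u\circ g=\chi(g)^tu$ for all $g\in S$ has dimension equal to the number of $S$-orbits in $U^\times$.
\end{proposition}

\begin{proof}
We first prove the upper bound for $S=\Str(U)^0$. For a direct sum of algebras the space is the tensor product of the spaces for the summands. So let $U$ be simple, of split rank $k$. Replacing $U$ by an isotope does not change $S$. We may then choose a frame $e_1,\dots,e_k$ such that one of the following holds \cite{Kan98}.
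\begin{enumerate}[(a)]
\item $U$ is Euclidean, and the orbits are represented by the elements $e_1+\dots+e_p-e_{p+1}-\dots-e_{p+q}$. There are $k+1$ open orbits.
\item There is exactly one orbit of each rank less than $k$. Let $U^{(i)}$ be the Peirce subalgebra whose unit is the sum of the last $i$ idempotents. For $i\geq1$, the algebras $U^{(i)}$ and $U$ have the same number of open orbits, namely two if $U^{(1)}=\RR$ and one otherwise.
\end{enumerate}
We use the notation $U^{(i)}$ in case (a) as well. Put $\ell_i=\dim U^{(i)}/i$. This is a positive non-decreasing sequence. Let $\mathcal N_U$ be the power of $|f|$ that is homogeneous of degree $k$, and let $E_t(U)$ be the space of distributions transforming like $\mathcal N_U^t$. They are homogeneous, hence tempered.

Let $c=\pm e_1\pm\dots\pm e_{k-i}$, and let $U=U'\oplus U''\oplus U^{(i)}$ be the associated Peirce decomposition. Near $c$ every element is uniquely $\tau(z)(x'+x)$, where $x'\in U'$ is close to $c$, $x\in U^{(i)}$, and $\tau(z)\in S$ is the Frobenius transformation of $z\in U''$. In these coordinates $\mathcal N_U=\mathcal N_{U'}(x')\mathcal N_{U^{(i)}}(x)$. Equivariance under the $\tau(z)$ and the structure algebras of $U'$ and $U^{(i)}$ shows that every $u\in E_t(U)$ has the local form
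\[ u=\mathcal N_{U'}(x')^t\,(R_cu)(x),\qquad R_cu\in E_t(U^{(i)}). \]
We have $R_cu=0$ if and only if $c\notin\supp u$. If $i\geq1$ and $S\cdot c$ is open in $\supp u$, then $R_cu$ is supported at $0$ and homogeneous of degree $it$. Hence:
\begin{equation}\label{eq:corank}
 \text{if an orbit of corank $i\ge1$ is open in $\supp u$, then }\Re t\le-\ell_i.
\end{equation}

In case (a) take $c=e_1$. If $R_cu=0$, then $\supp u$ contains no orbit with $p\ge1$, so it lies in the closed negative cone. The Laplace transform of $u$ is then a relatively invariant function on the open symmetric cone, and it determines $u$. Thus $\dim\ker R_c\le1$, and $\dim E_t(U)\le k+1$ by induction.

In case (b) suppose first that $\Re t>-\ell_1$. By \eqref{eq:corank}, $u$ is determined by its restriction to the open orbits, and we are done. Otherwise let $i$ be maximal with $\Re t\le-\ell_i$. By \eqref{eq:corank}, the support of any $u\neq0$ contains an orbit of corank at most $i$, and hence the orbit of corank $i$. So $R_c$ embeds $E_t(U)$ into $E_t(U^{(i)})$. The Fourier transform identifies the latter space with $E_{-t-\ell_i}(U^{(i)})$. As $\Re(-t-\ell_i)\ge0$, \eqref{eq:corank} bounds its dimension by the number of open orbits in $U^{(i)}$. This proves the upper bound.

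Now let $S$ be arbitrary. Decompose the space of locally constant functions on $U^\times$ as $\mathcal C^S\oplus\mathcal C'$, where $\mathcal C'$ is the kernel of averaging over the finite group $S/S^0$. Apply Lemma~\ref{lem:spec} at $z=t$ to the meromorphic families $\varphi|f|^z$, separately for $\varphi\in\mathcal C^S$ and for $\varphi\in\mathcal C'$. We obtain $S^0$-equivariant distributions forming two spaces of dimensions $\dim\mathcal C^S$ and $\dim\mathcal C'$. The first space is $S$-equivariant, and the second is killed by averaging twisted with $\chi^{-t}$. By the upper bound their direct sum is the whole space for $S^0$. So the first space is the whole space for $S$.
\end{proof}

By \eqref{eq:Kcell}, the restriction of a kernel to the open cell is a distribution on $\fn/\fn^\sigma\cong U$ that transforms under $L_H$ like $|f|^\beta$. Lemma~\ref{lem:cell} and Proposition~\ref{prop:Muro} give, for all $(\alpha,\beta)$:
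\begin{equation}\label{eq:cellbound}
 \text{the restrictions of kernels to the open cell span a space of dimension}\le o.
\end{equation}

\subsection{Distributions supported on the smaller cells}

Let $u\ne0$ be a kernel. Since there are finitely many orbits, some orbit is open in $\supp u$. Let $e^Xx_0$ be a normal form of its complexification as in Proposition~\ref{prop:normal}. Call $Z\in\fg_{(0,0,0)}^\sigma$ \emph{admissible} if $[Z,X]=0$ and $\ad Z$ has integer eigenvalues.

An admissible $Z$ lies in the complexified stabilizer algebra. By \eqref{eq:kernel} it acts on the fiber of the line bundle by $\pm\vartheta(Z)$, with $\vartheta$ as below. The complexified normal space is a subquotient of $\fg_\CC$, so $Z$ has integer eigenvalues on it. Fact~\ref{fact:Bruhat} therefore gives
\begin{equation}\label{eq:theta}
 \vartheta(Z):=\sum_j\bigl(\alpha_j\langle\lambda_0,Z_j\rangle+(\alpha_j+2\beta)\langle\lambda_1,Z_j\rangle\bigr)\in\ZZ.
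\end{equation}
This condition is invariant under conjugation by $P_{H,\CC}$, which justifies passing to the normal form.

\begin{proposition}\label{prop:lower}
If a non-zero kernel vanishes on the open cell, then one of the numbers $2\alpha_j$, $2m\alpha_0$, $2m(\alpha_0+\beta)$ is an integer.
\end{proposition}

\begin{proof}
Choose a $\sigma$-stable Cartan subalgebra $\ft$ containing $\lambda_0,\lambda_1,\lambda_2$ and $h$. The point $x_0$ is not in the open cell, so $\lambda_0+\lambda_1\ne0$. By Lemma~\ref{lem:sum} there is a long root $\mu$ of type $(1,1,\varepsilon)$, say in $\fg_j$.

\emph{Step 1.} Root vectors for $\pm\mu$ commute with $\fg_{(1,-1,-1)}$ and $\fg_{(-1,1,1)}$, because each bracket would have an eigenvalue $\pm2$ for $\lambda_0$ or $\lambda_1$. The same holds for $\sigma\mu$. Hence $\mu(h)=0$, the root $\mu$ is orthogonal to all roots of type $(-1,1,1)$, and $\mu^\vee+\sigma\mu^\vee$ is admissible. Now \eqref{eq:theta} reads
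\begin{equation}\label{eq:step1}
 2\alpha_0+(\alpha_j+2\beta)+\varepsilon(\alpha_{\sigma j}+2\beta)\in\ZZ.
\end{equation}
For $\varepsilon=-1$ this says $2\alpha_j\in\ZZ$. So assume $\varepsilon\ge0$.

\emph{Step 2.} Put $W=\lambda_1+\lambda_2+h$. For $i=1,2$ the element $\lambda_i+\frac12h$ centralizes the triple $(X,h,Y)$. The Weyl element of the triple thus conjugates $\lambda_i$ to $\lambda_i+h$, which is therefore a grading element. It follows that the eigenvalues of $W$ lie in $[-2,2]$. On the eigenspace for the eigenvalue $2$ we have $\lambda_1=\lambda_2=1$ and $h=0$. This eigenspace commutes with $Y$, and having $h$-weight zero it also commutes with $X$. Likewise, the eigenspace for $-2$ commutes with $X$.

By Lemma~\ref{lem:sum}, applied to $\lambda_1$ and $\lambda_2+h$, the element $W$ is a sum of coroots of roots $\mu_i$ with $\mu_i(W)=2$. Since $\mu(W)=1+\varepsilon>0$, some $\mu_i$ is not orthogonal to $\mu$. It lies in $\fg_j$, and by Step~1 it is not of type $(-1,1,1)$. So the largest eigenvalue $\varepsilon_0$ of $\lambda_0$ on the $2$-eigenspace of $W$ in $\fg_j$ is $0$ or $1$.

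The element $3W+\lambda_0$ is fixed by $\sigma$, and its centralizer is the joint centralizer of $W$ and $\lambda_0$. This centralizer has a $\sigma$-stable pair of a Cartan and a Borel subalgebra \cite{Ste68}. Extend it to a $\sigma$-stable positive system for $\fg_\CC$ making $3W+\lambda_0$ dominant. The highest root $\mu'$ of $\fg_j$ in this system is long, and its $\sigma$-orbit has $m$ elements. Its root vector has $W$-weight $2$ and is of type $(\varepsilon_0,1,1)$. By the above, the sum of the coroots over the $\sigma$-orbit of $\mu'$ is admissible. Thus
\begin{equation}\label{eq:step2}
 m\bigl((1+\varepsilon_0)\alpha_0+2\beta\bigr)\in\ZZ.
\end{equation}
For $\varepsilon_0=1$ this says $2m(\alpha_0+\beta)\in\ZZ$.

\emph{Step 3.} Let $\varepsilon_0=0$. A root of type $(1,1,1)$ vanishes on $h$ by Step~1, so it has $W$-weight $2$. Hence $\fg_j$ has no such root, and $\varepsilon=0$. If $m=1$, subtracting \eqref{eq:step2} from \eqref{eq:step1} gives $2\alpha_0\in\ZZ$.

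Let $m=2$. Since $\mu(\lambda_0+\lambda_2)=1$, Lemma~\ref{lem:sum} provides a long root $\mu''$ of $\fg_j$ of type $(1,\varepsilon'',1)$, and $\varepsilon''\ne1$. Apply Step~1 to $\sigma\mu''$. If $\varepsilon''=-1$ we get $2\alpha_{\sigma j}\in\ZZ$. If $\varepsilon''=0$ we get $2\alpha_0+\alpha_{\sigma j}+2\beta\in\ZZ$. Adding \eqref{eq:step1} and subtracting \eqref{eq:step2} then gives $4\alpha_0\in\ZZ$.
\end{proof}

\subsection{Uniqueness statement}

The condition on $\alpha_0+\beta$ is removed by the classical Knapp--Stein operator.

\begin{lemma}\label{lem:KS}
If $2(\alpha_j+2\beta)\notin\ZZ$ for all $j$, then $I^G(\nu)\cong I^G(-\nu)$. For $G=\GL(4n,\RR)$ it suffices that $\alpha+2\beta\notin\ZZ$.
\end{lemma}

\begin{proof}
The Knapp--Stein operators $T(\pm\nu):I^G(\pm\nu)\to I^G(\mp\nu)$ have kernels with exponents $\pm(\alpha_j+2\beta)$ modulo $\ZZ$. By \eqref{eq:Cayley} they are regular at our parameters. Their composition in either order is a scalar \cite{KS80}. It equals $c(\nu)c(-\nu)$, where $c(\pm\nu)$ is the eigenvalue of $T(\pm\nu)$ on the spherical vector.

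The restricted root system is reduced, since $N$ is abelian. The Gindikin--Karpelevich formula \cite[Chapter~VII]{Kna86} gives
\[ c(\pm\nu)=\mathrm{const}\cdot\prod_\eta\frac{\Gamma(\frac12\Lambda(\eta^\vee))}{\Gamma(\frac12(\Lambda(\eta^\vee)+m_\eta))},\qquad \Lambda=\pm\nu+\rho-\rho_{\min}. \]
Here $\eta$ runs over the restricted roots in $\fn$, with multiplicities $m_\eta$, and $\rho_{\min}$ belongs to a minimal parabolic subgroup. We have $\Lambda(\eta^\vee)=\varpi(\eta^\vee)t-\rho_{\min}(\eta^\vee)$ with $t\equiv\pm(\alpha_j+2\beta)$ modulo $\ZZ$ for some $j$. Moreover $\rho_{\min}(\eta^\vee)\in\ZZ$ and $\varpi(\eta^\vee)\in\{1,2,4\}$.

The value $4$ requires $\eta$ to be the restriction of a non-real short root. This happens only in simple factors that are complex or isomorphic to $\mathfrak{sp}(n,n)$, and then $m_\eta$ and $\rho_{\min}(\eta^\vee)$ are even. So no argument of a Gamma function is an integer, and $c(\nu)c(-\nu)\ne0$. For $\GL(4n,\RR)$ we have $d=2$ and $\varpi(\eta^\vee)=1$, so $t\notin\ZZ$ is enough.
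\end{proof}

The pair $(-\nu,\nu')$ belongs to the parameters
\begin{equation}\label{eq:reflect}
 (\alpha',\beta')=(\sigma\alpha,\,-\alpha_0-\beta-\kappa),\qquad\text{with}\quad\alpha_0'+\beta'=-\beta-\kappa.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}~(1) and (2)]
By Theorem~\ref{thm:A}, the $o$ families $K^\Omega$ are meromorphic on the line $z\mapsto(\alpha+z\varpi,\beta+z)$. On the dense union of the open orbits they are non-zero functions with disjoint supports, so they are linearly independent. Lemma~\ref{lem:spec} gives (1). The same observation shows that the $A_\Omega(\alpha,\beta)$ are independent wherever $\gamma$ is finite.

Assume \eqref{eq:R}. If $2m(\alpha_0+\beta)\notin\ZZ$, then Proposition~\ref{prop:lower} and \eqref{eq:cellbound} give $\dim\calS(\alpha,\beta)\le o$. Suppose that $2m(\alpha_0+\beta)\in\ZZ$. Then
\[ 2(\alpha_j+2\beta)=4(\alpha_0+\beta)-2\alpha_{\sigma j}\notin\ZZ. \]
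By Lemma~\ref{lem:KS}, $\calS(\alpha,\beta)\cong\calS(\alpha',\beta')$ with $(\alpha',\beta')$ as in \eqref{eq:reflect}. The parameter $\alpha'$ satisfies \eqref{eq:R}. Also $2m\beta\notin\ZZ$ because $2m\alpha_0\notin\ZZ$, and $2\kappa\in\ZZ$. Hence $2m(\alpha_0'+\beta')\notin\ZZ$, and the first case applies.
\end{proof}

\section{Uniqueness for $(G,H)=(\GL(4n,\RR),\GL(2n,\CC))$}\label{sec:GL}

Here $\sigma=\Ad(J)$ for a complex structure $J$ on $\RR^{4n}$. The space $G/P$ consists of the real subspaces $E$ of dimension $2n$, and $H/P_H$ of the complex subspaces $F$ of dimension $n$. We have $U\cong M(n,\CC)$, $o=1$ and $\kappa=2n$. In the notation of \cite[Theorem~5.1]{MOO16},
\[ \alpha=-\nu_1'-n,\qquad \beta=\nu_1+\tfrac12(\nu_1'-n). \]
Let $\calU=\{E:E\cap JE=0\}$. This is the $H$-orbit of $\RR^{2n}\subseteq\CC^{2n}$, with stabilizer $\GL(2n,\RR)$.

\begin{lemma}\label{lem:GL}
Let $u\neq0$ be a kernel.
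\begin{enumerate}[(1)]
\item If $u$ vanishes on the open cell, then $\alpha\in\ZZ$ or $\alpha+\beta\in\ZZ$.
\item If $u$ vanishes on $\calU$, then $\beta\in\ZZ$ or $\alpha+\beta\in\ZZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the normal form of an orbit open in $\supp u$. The $\lambda_i$ have eigenvalues $\pm\frac12$ on $\CC^{4n}$. Write $C_{\pm\pm\pm}$ for their joint eigenspaces. The operator $J$ exchanges the last two signs. The operator $X$ anticommutes with $J$, maps $C_{-++}$ to $C_{+--}$, and kills the other joint eigenspaces. Condition \eqref{eq:theta} applies to elements of $\mathfrak{gl}(4n,\CC)$ and reads
\[ \alpha\tr(\lambda_0Z)+(\alpha+2\beta)\tr(\lambda_1Z)\in\ZZ. \]
The following projections preserving all $C_{\pm\pm\pm}$ are admissible.
\begin{itemize}
\item If $C_{+++}\ne0$, take a rank one projection into $C_{+++}$ commuting with $J$. It gives $\alpha+\beta\in\ZZ$.
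\item If $C_{-++}\cap\ker X\ne0$, take a rank one projection into this space commuting with $J$. It gives $\beta\in\ZZ$.
\item If $C_{++-}\ne0$, take $p+JpJ^{-1}$ for a rank one projection $p$ into $C_{++-}$. It gives $\alpha\in\ZZ$.
\end{itemize}
Let $E_0$ be the $\frac12$-eigenspace of $\lambda_1$, and $E=e^XE_0$. The intersection of $E$ with the base point is $C_{+++}\oplus C_{++-}$, which proves (1). Moreover $E\cap JE=C_{+++}\oplus(C_{-++}\cap\ker X)$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}~(3)]
By part (1) only the upper bound is needed. Let $\alpha\notin\ZZ$. If $\alpha+\beta\notin\ZZ$, use Lemma~\ref{lem:GL}~(1) and \eqref{eq:cellbound}. If $\alpha+\beta\in\ZZ$, then neither $\alpha+2\beta$ nor $\beta$ is an integer. Lemma~\ref{lem:KS} and \eqref{eq:reflect} reduce this to the previous case.

Let $\alpha\in\ZZ$ and $\beta\notin\ZZ$. By Lemma~\ref{lem:GL}~(2) a kernel is determined by its restriction to $\calU$. View this restriction as an $H$-invariant distribution on $\calU\times H/P_H$. It is determined by its fiber over $E=\RR^{2n}$, which is a $\GL(2n,\RR)$-equivariant distribution on $H/P_H$.

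The $\GL(2n,\RR)$-orbits in $H/P_H$ are classified by $\dim(F\cap\RR^{2n})$. For $z\in M(n,\CC)$ put $F_z=\{(zw,w):w\in\CC^n\}$. Then $F_z\cap\RR^{2n}\cong\ker\Im z$, so the chart $z\mapsto F_z$ meets every orbit. The distribution is therefore determined by its restriction to the chart.

In this chart $K_{\alpha,\beta}$ is proportional to $|\det\Im z|^\alpha$. Our distribution transforms in the same way under the maps $z\mapsto g_1zg_2^{-1}+x$, with $g_1,g_2\in\GL(n,\RR)$ and $x\in M(n,\RR)$. So it depends only on $\Im z$. Proposition~\ref{prop:Muro}, applied to $M(n,\RR)$ and $\GL(n,\RR)\times\GL(n,\RR)$, shows that it is unique up to a scalar.
\end{proof}

\begin{remark}\label{rem:jump}
At $(\alpha,\beta)=(0,-2n)$ the two representations are $C^\infty(G/P)$ and $C^\infty(H/P_H)$. Restriction to $H/P_H$ is a symmetry breaking operator of infinite rank. The leading Laurent coefficient of $\beta\mapsto A(0,\beta)$ at $-2n$ is a non-zero one whose values are constant functions. So $\dim\calS(0,-2n)\ge2$.
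\end{remark}

\section{Failure of uniqueness for $G'=\Sp(l,\CC)$}

The triple in Theorem~\ref{thm:C} satisfies (G), (H) and (D) by \cite[Corollary~2.7]{MOO16}. Its double flag variety is $(\PP^{2l-1}\CC)^3$. Let $\omega$ be the symplectic form and put $|z|_\CC=z\bar z$. Symmetry breaking operators correspond to invariant continuous functionals on the space of smooth functions on $(\CC^{2l}\setminus\{0\})^3$ with
\[ \varphi(t_1x_1,t_2x_2,t_3x_3)=|t_1|_\CC^{s_1}|t_2|_\CC^{s_2}|t_3|_\CC^{s_3}\,\varphi(x_1,x_2,x_3). \]
Here $s\in\CC^3$ is an affine reparametrization of $(\nu,\nu')$. We show that the dimension is always at least $2$, and equals $2$ if none of the numbers $s_1\pm s_2\pm s_3$ is an integer.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
\emph{Orbits.} By Witt's theorem, the orbit of three lines is determined by their linear dependencies and by which of the numbers $\omega(x_i,x_j)$ vanish. So there are finitely many orbits. Exactly two of them have all $\omega(x_i,x_j)\ne0$. These are the open orbit of independent lines, and the orbit $O$ of three distinct lines in a symplectic plane.

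\emph{Lower bound.} The first family is
\[ T_s(\varphi)=\int_{(\PP^{2l-1}\CC)^3}\varphi\prod_{i<j}|\omega(x_i,x_j)|_\CC^{\gamma_{ij}},\qquad s_i+\gamma_{ij}+\gamma_{ik}=-2l, \]
where $\{i,j,k\}=\{1,2,3\}$ and $\gamma_{ij}=\gamma_{ji}$. It is the family of \cite{MOO16}, and it is non-zero on the open orbit.

For the second family, let $\mathcal Y$ be the compact manifold of complex planes $E\subseteq\CC^{2l}$ together with three lines in $E$. For $0\ne\xi\in\bigwedge^2E$ and $x,y\in E$, define $[x,y]_\xi$ by $x\wedge y=[x,y]_\xi\,\xi$. Densities on the Grassmannian are functions of degree $-2l$ in $|\xi|_\CC$. On the projective line $\PP(E)$ the form $[x,dx]_\xi$ has degree $2$ in $x$ and degree $-1$ in $\xi$. Hence, equivariantly for $\mathrm{SL}(2l,\CC)$, densities on $\mathcal Y$ are functions of $(\xi,x_1,x_2,x_3)$ of degree $3-2l$ in $\xi$ and degree $-2$ in each $x_i$. It follows that
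\[ T_s'(\varphi)=\int_{\mathcal Y}\varphi(x_1,x_2,x_3)\,|\omega(\xi)|_\CC^{\,b}\prod_{i<j}\bigl|[x_i,x_j]_\xi\bigr|_\CC^{\gamma_{ij}'} \]
is the integral of a density, provided that
\[ s_i+\gamma_{ij}'+\gamma_{ik}'=-2,\qquad b=\gamma_{12}'+\gamma_{13}'+\gamma_{23}'+3-2l. \]
These equations have a unique solution for each $s$. For large real $\gamma_{ij}'$ the integral converges and defines a non-zero $G'$-invariant functional. It continues meromorphically in $s$ by the theorem on complex powers of analytic functions \cite{Ati70}.

The family $T_s'$ is supported on coplanar triples, so it vanishes on the open orbit, as $l\geq2$. Thus $T_s$ and $T'_s$ are linearly independent along a generic line through any given $s$. Lemma~\ref{lem:spec} gives the lower bound.

\emph{Upper bound.} Consider a triple with $\omega(x_1,x_2)=0$. If all three pairings vanish, the triple lies in a Lagrangian $L_+$, and we choose a complementary Lagrangian $L_-$. Otherwise we may assume $\omega(x_1,x_3)\ne0$. Splitting off the plane spanned by $x_1$ and $x_3$, we find complementary Lagrangians with $x_1,x_2\in L_+$ and $x_3\in L_-$.

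The element $Z\in\mathfrak{sp}(l,\CC)$ that acts by $\pm1$ on $L_\pm$ stabilizes the three lines, and $\ad Z$ has integer eigenvalues. Place $Z$ in the holomorphic summand of the complexification of the real Lie algebra $\mathfrak{sp}(l,\CC)$. By Fact~\ref{fact:Bruhat}, the orbit of the triple can be open in the support of an invariant functional only if some $s_1\pm s_2\pm s_3$ is an integer.

For all other $s$, only the open orbit and $O$ contribute. The open orbit contributes at most one dimension. At a point of $O$ with plane $E$, the stabilizer contains $\Sp(E^\perp)$, and the normal space is its defining representation $E^\perp$. For $k>0$ there is no $\Sp(E^\perp)$-fixed vector in $S^k(E^\perp\oplus\overline{E^\perp})$. So the transversal order along $O$ is zero, and $O$ also contributes at most one dimension.
\end{proof}

\begin{thebibliography}{CK{\O}P11}

\bibitem[Ara95]{Ara95} J.~Arazy, \emph{A survey of invariant Hilbert spaces of analytic functions on bounded symmetric domains}, Contemp. Math. \textbf{185} (1995), 7--65.

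\bibitem[Ati70]{Ati70} M.~F. Atiyah, \emph{Resolution of singularities and division of distributions}, Comm. Pure Appl. Math. \textbf{23} (1970), 145--150.

\bibitem[BC12]{BC12} R.~Beckmann and J.-L. Clerc, \emph{Singular invariant trilinear forms and covariant (bi-)differential operators under the conformal group}, J. Funct. Anal. \textbf{262} (2012), 4341--4376.

\bibitem[BCK20]{BCK20} S.~Ben Sa\"id, J.-L. Clerc and K.~Koufany, \emph{Conformally covariant bi-differential operators on a simple real Jordan algebra}, Int. Math. Res. Not. (2020), arXiv:1704.01817.

\bibitem[Cla15]{Cla15} P.~Clare, \emph{Invariant trilinear forms for spherical degenerate principal series of complex symplectic groups}, arXiv:1509.00505.

\bibitem[Cle16]{Cle16} J.-L. Clerc, \emph{Singular conformally invariant trilinear forms I, II}, Transform. Groups \textbf{21} (2016) and \textbf{22} (2017).

\bibitem[CK{\O}P11]{CKOP11} J.-L. Clerc, T.~Kobayashi, B.~{\O}rsted and M.~Pevzner, \emph{Generalized Bernstein--Reznikov integrals}, Math. Ann. \textbf{349} (2011), 395--431.

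\bibitem[DF24]{DF24} J.~Ditlevsen and J.~Frahm, \emph{Construction and analysis of symmetry breaking operators for the pair $(\GL(n+1,\RR),\GL(n,\RR))$}, arXiv:2403.14267.

\bibitem[FK94]{FK94} J.~Faraut and A.~Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, 1994.

\bibitem[F{\O}S19]{FOS19} M.~Fischmann, B.~{\O}rsted and P.~Somberg, \emph{Bernstein--Sato identities and conformal symmetry breaking operators}, J. Funct. Anal. \textbf{277} (2019), arXiv:1711.01546.

\bibitem[Fra23]{Fra23} J.~Frahm, \emph{Symmetry breaking operators for strongly spherical reductive pairs}, Publ. Res. Inst. Math. Sci. \textbf{59} (2023), arXiv:1705.06109.

\bibitem[FW20]{FW20} J.~Frahm and C.~Weiske, \emph{Symmetry breaking operators for real reductive groups of rank one}, J. Funct. Anal. \textbf{279} (2020), arXiv:1812.00697.

\bibitem[GSS19]{GSS19} D.~Gourevitch, S.~Sahi and E.~Sayag, \emph{Analytic continuation of equivariant distributions}, Int. Math. Res. Not. (2019), arXiv:1608.03442.

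\bibitem[Kan98]{Kan98} S.~Kaneyuki, \emph{The Sylvester's law of inertia in simple graded Lie algebras}, J. Math. Soc. Japan \textbf{50} (1998), 593--614.

\bibitem[Kna86]{Kna86} A.~W. Knapp, \emph{Representation theory of semisimple groups}, Princeton University Press, 1986.

\bibitem[KS80]{KS80} A.~W. Knapp and E.~M. Stein, \emph{Intertwining operators for semisimple groups II}, Invent. Math. \textbf{60} (1980), 9--84.

\bibitem[Kob15]{Kob15} T.~Kobayashi, \emph{A program for branching problems in the representation theory of real reductive groups}, Progr. Math. \textbf{312} (2015), 277--322.

\bibitem[KL17]{KL17} T.~Kobayashi and A.~Leontiev, \emph{Symmetry breaking operators for the restriction of representations of indefinite orthogonal groups $O(p,q)$}, Proc. Japan Acad. Ser. A \textbf{93} (2017), 86--91.

\bibitem[KS15]{KS15} T.~Kobayashi and B.~Speh, \emph{Symmetry breaking for representations of rank one orthogonal groups}, Mem. Amer. Math. Soc. \textbf{238} (2015), no.~1126.

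\bibitem[KV96]{KV96} J.~A.~C. Kolk and V.~S. Varadarajan, \emph{On the transverse symbol of vectorial distributions and some applications to harmonic analysis}, Indag. Math. \textbf{7} (1996), 67--96.

\bibitem[Mat79]{Mat79} T.~Matsuki, \emph{The orbits of affine symmetric spaces under the action of minimal parabolic subgroups}, J. Math. Soc. Japan \textbf{31} (1979), 331--357.

\bibitem[M{\O}O16]{MOO16} J.~M\"ollers, B.~{\O}rsted and Y.~Oshima, \emph{Knapp--Stein type intertwining operators for symmetric pairs}, Adv. Math. \textbf{294} (2016), 256--306. Numbering refers to the preprint dated January 7, 2015.

\bibitem[Mur90]{Mur90} M.~Muro, \emph{Invariant hyperfunctions on regular prehomogeneous vector spaces of commutative parabolic type}, T\^ohoku Math. J. \textbf{42} (1990), 163--193.

\bibitem[RRS92]{RRS92} R.~Richardson, G.~R\"ohrle and R.~Steinberg, \emph{Parabolic subgroups with abelian unipotent radical}, Invent. Math. \textbf{110} (1992), 649--671.

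\bibitem[Ste68]{Ste68} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).

\bibitem[Vin76]{Vin76} \`E.~B. Vinberg, \emph{The Weyl group of a graded Lie algebra}, Math. USSR Izv. \textbf{10} (1976), 463--495.

\end{thebibliography}

\end{document}
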